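\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\mathfrak A}
\def\D{\mathcal D}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\e{\epsilon}
\def\a{\alpha}
\def\g{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\f{\varphi}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Stable non-periodic ground states]
{Stable non-periodic ground states of classical and quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider translation invariant chains of spins $1/2$. We construct a classical
Hamiltonian whose interaction decays faster than any power of the distance and whose
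unique ground state is non-periodic. We prove that its long-range order survives every
sufficiently small translation invariant perturbation of a given finite range, including
quantum perturbations such as a transverse field. The perturbed ground state is unique,
and it is the image of the classical one under an automorphism commuting with translations.
If only classical perturbations are considered, the interaction can decay arbitrarily fast.
This solves a problem of G{\l}odkowski and Mi\k{e}kisz together with its quantum version.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

A basic question in the theory of quasicrystals is whether non-periodic order can be forced
by a translation invariant interaction without fine tuning. In dimension one a classical
interaction of finite range always has a periodic ground state \cite{RS}, so an infinite
range is necessary. Non-periodic ground states occur in the devil's staircase models
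\cite{BB}, for a set of chemical potentials of measure zero. Non-frustrated Hamiltonians
were constructed for the Thue--Morse system in \cite{GMRE} and for Sturmian systems in
\cite{EKM}. For very long range interactions, periodicity can be broken even at positive
temperature \cite{EM}.

Stability of such ground states was studied by D.~G{\l}odkowski and J.~Mi\k{e}kisz \cite{GM},
following the work \cite{M97} on the strict boundary condition. For interactions decaying as
$r^{-p}$ they showed that the Thue--Morse ground state is unstable for all $p>1$, and that
Sturmian ground states with badly approximable rotation number are unstable for $p>3$.
They posed the problem of constructing a one-dimensional lattice gas with a unique
non-periodic ground state that is stable under perturbations of finite range, and suggested
Sturmian models with slow decay as candidates. Stability under all finite range perturbations
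is asked for again in \cite[Open Problem 2]{M26}. In the opposite direction, if the
perturbations are allowed the same exponential decay as the Hamiltonian, then typical
ground states are periodic \cite{C,HKL}.

For quantum perturbations there is a further difficulty. The known stability theorems
concern finitely many periodic ground states with a Peierls condition, or Hamiltonians with a
spectral gap \cite{BKU,DFF,Y,BHM,DS}. In a non-periodic chain with a rapidly decaying
interaction there are defects of arbitrarily small energy. Hence any fixed perturbation is
much larger than the energies that maintain the order at large scales.

In this paper we solve the problem of \cite{GM} with arbitrarily fast decay of the interaction,
and we establish stability under quantum perturbations with decay faster than any power.
To our knowledge, stability of non-periodic order under general quantum perturbations was not
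known for any chain.

We denote by $\A$ the quasi-local $C^*$-algebra of a chain of spins $1/2$, by $\A_I$ the
subalgebra of an interval $I\subset\Z$, and we write $\A_m=\A_{[-m,m]}$. Continuous
functions on $\{0,1\}^\Z$ are identified with diagonal elements of $\A$. We denote the shift of
$\{0,1\}^\Z$ by $T$ and the translation of $\A$ by $\tau$, so that $\tau\psi=\psi\circ T$ for a
function $\psi$. The diagonal part of $b\in\A$ is denoted by $\diag b$. A probability measure
$\mu$ on $\{0,1\}^\Z$ is viewed as the state $b\mapsto\int\diag b\,d\mu$.

\begin{definition}
A self-adjoint $h\in\A$ defines the formal Hamiltonian $\sum_{i\in\Z}\tau^ih$.
A {\em ground state} of $h$ is a $\tau$-invariant state $\om$ that minimizes the energy
density $\om(h)$. If $h$ is a function, then $x\in\{0,1\}^\Z$ is a
{\em ground state configuration} if $\sum_i\big(h(T^iy)-h(T^ix)\big)\ge0$ for every $y$ that
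differs from $x$ at finitely many sites.
\end{definition}

In Section \ref{prelim} we construct a subshift $X\subset\{0,1\}^\Z$ without periodic points,
integers $n_k\to\infty$ and $\rho_k\le n_k$ with $\log n_k=O(k^2)$, and $\{0,1\}$-valued
functions $\f_k\in\A_{\rho_k}$ that vanish on $X$. The subshift carries a unique invariant
probability measure $\mu$. For positive coupling constants $\la_k$ we set
\begin{equation}\label{h}
h=\sum_{k=1}^\infty\la_k\f_k .
\end{equation}
First we consider classical perturbations. The next theorem puts no lower bound on the
$\la_k$, so the decay of the interaction can be prescribed at will.

\begin{theorem}\label{classical}
Let $\la_k>0$ be a non-increasing sequence with $\sum\la_k\rho_k<\infty$.

Then for each $r\in\N$ there exists $\e>0$ such that for every real function $v\in\A_r$ with
$\|v\|\le\e$ the measure $\mu$ is the only ground state of $h+v$, and every $x\in X$ is a
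ground state configuration of $h+v$.
\end{theorem}

For quantum perturbations we take
\begin{equation}\label{lambda}
\la_k=\exp\big(-(3/2)^k\big).
\end{equation}
Then $\sum\la_k\rho_k^{\,p}<\infty$ for every $p$, so the interaction decays faster than any
power. The perturbation may have exponential tails, which we measure by the seminorm
$$
[b]_s=\sup_{j\in\N}\,2^j\dist(b,\A_{js}),\qquad s\in\N .
$$
In particular, $[b]_s=0$ for $b\in\A_s$.

\begin{theorem}\label{quantum}
Let $h$ be given by \eqref{h} and \eqref{lambda}. For each $s\in\N$ and $\eta>0$ there exists
$\e>0$ with the following property.

If $v\in\A$ is self-adjoint, $\|v\|\le\e$ and $[v]_s\le1$, then $h+v$ has a unique ground
state $\om_v$. Moreover, $\om_v=\mu\circ\a$, where $\a$ is an automorphism of $\A$ that
commutes with $\tau$ and satisfies
\begin{equation}\label{close}
\|\a(b)-b\|\le\eta\,(p+1)\,\|b\|\quad\text{for all }p\ge0\text{ and }b\in\A_p .
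\end{equation}
\end{theorem}

Thus $\om_v$ is an average of the pure states $\delta_x\circ\a$, $x\in X$, none of which is
periodic. The order can also be described without reference to $\a$. For a state $\om$ of
period $p$, the energy density is $p^{-1}\sum_{i=1}^p\om(\tau^i(h+v))$.

\begin{corollary}\label{order}
Let $v$ be as in Theorem \ref{quantum}. Then
\begin{itemize}
\item[(i)] for each $k$ there exists $b_k\in\A$ such that
$\om_v(b_k^*\,\tau^jb_k)=e^{2\pi ij/n_k}$ for all $j\in\Z$;
\item[(ii)] no periodic factor state, and in particular no periodic pure state, has minimal
energy density for $h+v$.
\end{itemize}
\end{corollary}

The proof of Theorem \ref{classical} relies on a strong form of the strict boundary condition:
every local function is cohomologous to a constant once finitely many of the $\f_k$ vanish.
The counters that make this condition locally checkable are in the spirit of the hierarchical
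constructions in \cite{G,DRS}. For Theorem \ref{quantum} we use a KAM iteration. Its normal form,
in which the resonant terms annihilate the unperturbed ground states locally and are relatively
bounded, comes from \cite{BHM}; see also \cite{DS}. In our setting the gap closes and the range
grows at every step. We deal with this by introducing one $\f_k$ per step, and by defining
$\f_k$ through majority votes, so that it is almost unaffected by the earlier conjugations.

\begin{remark}
The threshold $\e$ has to depend on the range. The subshift $X_k$ defined below contains a
point of period $n_k$ with energy density at most $\sum_{j>k}\la_j$. Some word $u$ of this
point does not occur in $X$. For the couplings \eqref{lambda} and any fixed $\e>0$, the
perturbation $-\e\,1_{[u]}$ makes this point better than $\mu$ once $k$ is large.
\end{remark}

\begin{remark}
The functions $\f_k$ are many-body interactions. We do not know whether Theorem \ref{quantum}
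has an analog for pair interactions or for exponentially decaying ones. Our results concern
zero temperature only.
\end{remark}


\section{Preliminaries}\label{prelim}

\subsection{The subshift}
We set $n_0=1$, $\rho_0=0$, and for $k\ge1$
$$
q_k=2^{3k+4},\quad L_k=q_k+7,\quad n_k=q_kL_kn_{k-1},\quad \rho_k=4L_kn_{k-1}.
$$
We will also use the scales $m_k=2^{k+4}\rho_k$ and $s_k=4^k\rho_k$. Note that
\begin{equation}\label{scales}
n_k=4\cdot8^k\rho_k\quad\text{for }k\ge1,\qquad\text{and}\qquad\log n_k=O(k^2).
\end{equation}

Let $\theta_0=100$ and $\theta_1=010$. For $1\le c\le q_k$ and $b\in\{0,1\}$ we define a
{\em frame} of length $L_k$, and the word formed by all frames with a given $b$:
$$
F_k(c,b)=11\;0^c\;1\;0^{q_k+1-c}\;\theta_b,\qquad
w_k^b=F_k(1,b)\,F_k(2,b)\cdots F_k(q_k,b).
$$
The following properties are immediate.
\begin{itemize}
\item[(F1)] In a concatenation of frames, $11$ occurs exactly at the beginnings of the frames.
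A frame determines $c$ and $b$.
\item[(F2)] Both $w_k^0$ and $w_k^1$ begin with $1$ and end with $0$. Each word of length two
occurs in them equally often.
\end{itemize}
We call a word {\em $k$-allowed} if it occurs in a concatenation of copies of $w_k^0$ and $w_k^1$.

We set $W_0^b=b$ and obtain $W_k^b$ from $w_k^b$ by replacing each letter $b'$ with $W_{k-1}^{b'}$.
We call $W_k^b$ the {\em $k$-block} with label $b$. It has length $n_k$. Let $X_k$ be the set of all
bi-infinite concatenations of $k$-blocks, in any position. These are nested subshifts, and we set
$X=\bigcap X_k$. A word is {\em $k$-legal} if it occurs in $X_k$.

\begin{lemma}\label{recog}
Suppose that $x,x'\in X_k$ agree on $[i-\rho_k,i+\rho_k]$. Then, for any decompositions of $x$ and
$x'$ into $k$-blocks, the blocks containing $i$ have the same position and the same label.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Since $\rho_{k-1}\le n_{k-1}$, by induction the $(k-1)$-blocks containing
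the sites $i+jn_{k-1}$, $|j|\le2L_k$, are the same for $x$ and $x'$. By (F1) their labels determine
the frame through the middle block, and this frame determines the position and the label of the
$k$-block.
\end{proof}

In particular, the decomposition into $k$-blocks is unique. The period of a periodic point of $X_k$
is therefore a multiple of $n_k$, and so $X$ has no periodic points.

\subsection{The functions $\f_k$}\label{functions}
First we define functions $g_k^b$ that detect a $k$-block with label $b$ starting at the origin and
tolerate errors. We let $g_0^b(x)=1$ if $x_0=b$, and $g_0^b(x)=0$ otherwise.

Let $k\ge1$ and let $u\ne W_k^b$ be a $k$-legal word on $[0,n_k)$. There are at most $4n_k$ such words.
By Lemma \ref{recog}, $u$ differs from $W_k^b$ somewhere in every subinterval of length $2\rho_k+1$.
Since $2^k(s_k+2\rho_k+1)\le n_k$, we can choose a set $Y_{u,b}\subset[0,n_k)$ such that
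\begin{equation}\label{Y}
\begin{gathered}
|Y_{u,b}|=2^k,\quad\text{the sites of $Y_{u,b}$ are more than $s_k$ apart, and}\\
\text{$u$ differs from $W_k^b$ at each of these sites.}
\end{gathered}
\end{equation}
We use the same set for $(u,b)=(W_k^1,0)$ and for $(u,b)=(W_k^0,1)$. We put $g_k^b(x)=1$ if, for
every $u$, the configuration $x$ agrees with $W_k^b$ at more than half of the sites of $Y_{u,b}$.
Otherwise we put $g_k^b(x)=0$. Then $g_k^0g_k^1=0$. If $x\in X_k$, then $g_k^b(x)=1$ exactly when a
$k$-block with label $b$ starts at $0$.

For $k\ge1$ we write $g_{(j)}^b=\tau^{jn_{k-1}}g_{k-1}^b$ and define
\begin{equation}\label{phi}
\f_k=\prod_{j=0}^{3L_k-1}\big(g_{(j)}^0+g_{(j)}^1\big)-\sum_y\,\prod_{j=0}^{3L_k-1}g_{(j)}^{y_j},
\end{equation}
where the sum is over the $k$-allowed words $y$ of length $3L_k$. There are at most $4q_kL_k$ of them.
Thus $\f_k$ is the indicator of the event that $3L_k$ consecutive labels are detected and form a word
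that is not allowed. It is supported in $I_k=[0,3L_kn_{k-1})$ and vanishes on $X_k$.

A word on an interval $J$ is {\em $k$-admissible} if $\tau^i\f_j$ vanishes on it whenever $j\le k$ and
$i+I_j\subset J$. Every $k$-legal word is $k$-admissible. The converse holds away from the ends.

\begin{lemma}\label{legal}
If a word on $[-m,m]$, $m\ge\rho_k$, is $k$-admissible, then its restriction to
$[-m+\rho_k,m-\rho_k]$ is $k$-legal.
\end{lemma}

\begin{proof}
We use induction and write $L=L_k$. The restriction to $[-m+\rho_{k-1},m-\rho_{k-1}]$ is
$(k-1)$-legal. The labels of its complete $(k-1)$-blocks form a word $y$ of length at least $3L$.
By admissibility, all subwords of $y$ of length $3L$ are $k$-allowed.

By (F1) the occurrences of $11$ in $y$ form a progression with step $L$. Every subword of length $2L$
starting at one of them has the form $F_k(c,b)F_k(c+1,b)$ or $F_k(q_k,b)F_k(1,b')$. Hence $y$ becomes
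$k$-allowed after removing at most $L$ letters at each end. In total we have removed at most
$\rho_{k-1}+(L+1)n_{k-1}\le\rho_k$ sites at each end.
\end{proof}

\subsection{Null terms}
We write $b\simeq b'$ if $\om(b)=\om(b')$ for all $\tau$-invariant states $\om$. This relation is
preserved by automorphisms that commute with $\tau$. For a finite interval $J$ we set
$$
h_k=\sum_{j\le k}\la_j\f_j,\qquad
H_J^k=\sum_{j\le k}\;\sum_{i:\,i+I_j\subset J}\la_j\,\tau^i\f_j .
$$
Let $P_J^k$ be the projection onto the kernel of $H_J^k$, which is spanned by the $k$-admissible words.
Since the $\la_j$ are non-increasing, $H_J^k\ge\la_k(1-P_J^k)$.

\begin{definition}
A {\em null term} of level $k$ with support $I$ is a self-adjoint $d\in\A_I$ such that $dP_I^k=0$.
The level and the interval $I$ are part of the data. The {\em weight} of $d$ is
$w(d)=\|d\|\,|I|/\la_k$.
\end{definition}

For such a term we have $\pm d\le\|d\|(1-P_I^k)\le\la_k^{-1}\|d\|\,H_I^k$. Each summand of $H_J^l$ lies
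in at most $|I|$ translates of $I$. Hence for all $l\ge k$, all intervals $J$, and all invariant states $\om$,
\begin{equation}\label{relative}
\pm\sum_{i:\,i+I\subset J}\tau^id\;\le\;w(d)\,H_J^l\qquad\text{and}\qquad
|\om(d)|\le w(d)\,\om(h_l).
\end{equation}


\section{Proof of Theorem \ref{classical}}

We show that on admissible words a local operator is diagonal, and a local function is cohomologous
to a constant. Both facts are used again in the quantum case.

\begin{lemma}\label{offdiag}
Let $b\in\A_r$ with $r<\rho_k$, and let $P=P_{[-m,m]}^k$ with $m\ge4\rho_k$. Then
$P(b-\diag b)P=0$.
\end{lemma}

\begin{proof}
It suffices to show that two $k$-admissible words that agree outside $[-r,r]$ are equal. By
Lemma \ref{legal} they are $k$-legal on $[-3\rho_k,3\rho_k]$. By Lemma \ref{recog} they have the same
$k$-blocks at the sites $\pm2\rho_k$. These blocks cover $[-2\rho_k,2\rho_k]$ since $4\rho_k<n_k$.
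\end{proof}

\begin{lemma}\label{cohom}
Let $\psi\in\A_r$ be a real function, where $2r+1\le n_{k-1}$. Then
$$
\psi=e+(u\circ T-u)+d,
$$
where $e$ is a constant, $u$ is a local function, and the function $d$ is a null term of level $k$
with support $[-3\rho_k,3\rho_k]$ and $\|d\|\le6n_k\|\psi\|$.
\end{lemma}

\begin{proof}
Let $x\in X_k$. By (F2), every $k$-block of $x$ is preceded by $W_{k-1}^0$ and followed by $W_{k-1}^1$.
So $\psi(T^ix)$ depends only on the label of the $k$-block containing $i$ and on the position of $i$ in it.

Let $y_j$ be the labels of the $(k-1)$-blocks of $x$. An interval $[i-r,i+r]$ meets at most two of
these blocks. Therefore the sum of $\psi(T^ix)$ over the $j$th block has the form
$\Psi_-(y_{j-1},y_j)+\Psi_+(y_j,y_{j+1})$. By (F2), the sum over a $k$-block is then the same for both
labels. We denote it by $n_ke$.

If the $k$-block of $x$ containing $0$ starts at $-t$, we set
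$u(x)=\sum_{i=-t}^{-1}\big(\psi(T^ix)-e\big)$. Then $u\circ T-u=\psi-e$ on $X_k$. By Lemma \ref{recog},
$u(x)$ depends only on the word of $x$ on $[-\rho_k,\rho_k]$, and we extend $u$ by zero to the words
that are not $k$-legal. We have $\|u\|\le2n_k\|\psi\|$. The function $d=\psi-e-(u\circ T-u)$ depends on
the sites in $[-\rho_k,\rho_k+1]$ and vanishes on $X_k$. By Lemma \ref{legal} it vanishes on the
$k$-admissible words on $[-3\rho_k,3\rho_k]$.
\end{proof}

\begin{corollary}\label{unique}
There is exactly one invariant state $\om$ with $\om(\f_j)=0$ for all $j$. It is the unique invariant
probability measure $\mu$ on $X$.
\end{corollary}

\begin{proof}
Every invariant measure on $X$ is such a state. Conversely, such a state satisfies $\om(P_J^k)=1$ for all
$k$ and $J$. For a local self-adjoint $b$ and a large $k$, Lemma \ref{offdiag} gives
$\om(b)=\om(\diag b)$. By Lemma \ref{cohom} this equals a constant $e$ that does not depend on $\om$.
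\end{proof}

Now we prove the theorem. Given $r$, we take $k$ with $2r+1\le n_{k-1}$ and set
$\e=\la_k/(12n_k(6\rho_k+1))$. Lemma \ref{cohom} gives $v=e+(u\circ T-u)+d$ with $w(d)\le1/2$.
By \eqref{relative}, every invariant state satisfies
$$
\om(h+v)\ge e+\tfrac12\,\om(h),\qquad\text{while}\qquad\mu(h+v)=e.
$$
So a ground state has $\om(h)=0$, and hence it equals $\mu$ by Corollary \ref{unique}.

Let $x\in X$ and let $y$ differ from $x$ at finitely many sites. The terms with $u$ telescope, and $h$ and
$d$ vanish on $X$. Using \eqref{relative} again we obtain
$$
\sum_i\big((h+v)(T^iy)-(h+v)(T^ix)\big)=\sum_i(h+d)(T^iy)\ge\tfrac12\sum_ih(T^iy)\ge0 .
$$
The sums converge since $\sum\la_k\rho_k<\infty$. This completes the proof of Theorem \ref{classical}.


\section{Conjugations and the linearized equation}

From now on $\la_k$ is given by \eqref{lambda}, so that $\la_{k+1}=\la_k^{3/2}$ and $\sum\la_k<1$.
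We write $A\lesssim B$ if $A\le e^{Ck^2}B$ for an absolute constant $C$. By \eqref{scales}, this absorbs
fixed powers of $n_k$ and $n_{k+1}$. For each $c>0$ and all large $k$, the factor $e^{Ck^2}$ is smaller
than $\la_k^{-c}$.

\subsection{Locality}
A self-adjoint $a\in\A_m$ defines the derivation $\delta_a(b)=i\sum_j[\tau^ja,b]$ on local elements. It
generates a group of automorphisms commuting with $\tau$, and we denote by $\g_a$ its time-one map. This
map is the strong limit of conjugations $b\mapsto e^{iA}be^{-iA}$, where $A=\sum_{|j|\le R}\tau^ja$ and
$R\to\infty$, see \cite[Section 6.2.1]{BR}. For $b\in\A_p$ we have
\begin{equation}\label{delta}
\delta_ab\in\A_{p+2m},\qquad\|\delta_ab\|\le2(2p+2m+1)\,\|a\|\,\|b\|,
\end{equation}
\begin{equation}\label{taylor}
\|\g_ab-b\|\le\|\delta_ab\|,\qquad\|\g_ab-b-\delta_ab\|\le\tfrac12\|\delta_a^2b\| .
\end{equation}
We will use the following form of the Lieb--Robinson bound \cite{LR}.

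\begin{lemma}\label{LR}
Suppose that $(2m+1)\|a\|\le1/16$. Then for each $b\in\A_p$ and $j\in\N$ there exists
$b'\in\A_{p+2mj}$ with $\|b'\|=\|b\|$ and $\|\g_ab-b'\|\le4^{-j}\|b\|$. If $b$ is self-adjoint, so is $b'$.
\end{lemma}

\begin{proof}
Let $R=p+2mj$. Let $b(t)$ be the evolution of $b$ under the translates of $a$ supported in $[-R,R]$, and
let $b'=b(1)$. The functions $c_i(t)=\|[\tau^ia,b(t)]\|$ are bounded by $2\|a\|\|b\|$ and satisfy the usual
commutator inequality
$$
c_i(t)\le c_i(0)+2\|a\|\sum_{|i'-i|\le2m}\int_0^tc_{i'}(t')\,dt' .
$$
Also $c_i(0)=0$ for $|i|>p+m$. Iterating $j$ times we get $c_i(t)\le2\|a\|\|b\|\,4^{-j}$ for $|i|>R-m$ and
$t\le1$. By Duhamel's formula, $\|\g_ab-b'\|$ is at most the sum of $\int_0^1c_i\,dt$ over the $4m$ indices
with $R-m<|i|\le R+m$.
\end{proof}

The seminorms $[\,\cdot\,]_s$ are non-increasing in $s$. From their definition and Lemma \ref{LR}, applied
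to approximations of $b$ in $\A_{js}$, we obtain
\begin{equation}\label{seminorm}
[b]_{ls}\le2^{1-l}[b]_s\quad\text{for }l\in\N,\qquad\text{and}\qquad
[\g_ab]_{s+2m}\le2[b]_s+\|b\| .
\end{equation}

Let $5\le k_0\le k$. We say that self-adjoint elements $a_j$, $k_0<j\le k$, form a {\em tame sequence} if
\begin{equation}\label{tame}
a_j\in\A_{m_j}\quad\text{and}\quad(2m_j+1)\|a_j\|\le2^{-j}.
\end{equation}
We then set $\a_k=\g_{a_k}\circ\dots\circ\g_{a_{k_0+1}}$, with $\a_{k_0}=\mathrm{Id}$. Since
$\sum_{j\le k}m_j\le2m_k$, Lemma \ref{LR} shows that for $b\in\A_p$ and $j\in\N$
\begin{equation}\label{LRk}
\|\a_kb-b'\|\le k\,4^{-j}\|b\|\quad\text{for some }b'\in\A_{p+4m_kj}\text{ with }\|b'\|=\|b\| .
\end{equation}

\subsection{The effect of conjugations on $\f_{k+1}$}
The support of $\f_{k+1}$ is large, so $\a_k(\f_{k+1})-\f_{k+1}$ need not be small. We show that it is
very close to a null term of the previous level.

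\begin{lemma}\label{dress}
For any tame sequence we have $\a_k(\f_{k+1})=\f_{k+1}+d+z$, where $d$ is a null term of level $k$ with
support $I=[-4\rho_{k+1},4\rho_{k+1}]$, $\|d\|\le2$, and $\|z\|\lesssim\exp(-2^k/4)$.
\end{lemma}

\begin{proof}
Let $u$ be a $k$-legal word on $[0,n_k)$ and let $\Pi_u$ be the corresponding projection. Let $Y$ be one of
the sets in \eqref{Y} and let $p=|Y|=2^k$. We denote by $N$ the number of sites of $Y$ where a configuration
differs from $u$, and by $\Pi_Y$ the indicator of $\{N\ge p/2\}$. First we show that
\begin{equation}\label{vote}
\|\a_k(\Pi_Y)\,\Pi_u\|\le e^{-p/4}.
\end{equation}
It suffices to prove this with $\g_{a_j}$ replaced by conjugation by $U_j=e^{iA_j}$, where $A_j$ is a finite
sum of distinct translates of $a_j$. Since $2m_j\le s_k$, each translate meets at most one site of $Y$. Hence
conjugation by $e^N$ changes it by at most $(e+1)\|a_j\|\le4\|a_j\|$. At most $p(2m_j+1)$ translates meet $Y$,
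so $\|e^NA_je^{-N}-A_j\|\le4p\,2^{-j}$. As $A_j$ is self-adjoint, it follows that
$\|e^NU_j^*e^{-N}\|\le\exp(4p\,2^{-j})$. For $U=U_k\cdots U_{k_0+1}$ we conclude that
$$
\|\Pi_YU^*\Pi_u\|\le e^{-p/2}\,\|e^NU^*e^{-N}\|\le e^{-p/2+p/8},
$$
which gives \eqref{vote}.

Let $g=g_k^b$. By its definition, a configuration $y$ with $g(y)\ne g(u)$ differs from $u$ on at least half
of one of the sets $Y_{u',b}$. Thus the indicator $\Pi$ of $\{g\ne g(u)\}$ is at most the sum of $4n_k$
projections $\Pi_Y$, and
$$
\|(\a_k(g)-g)\Pi_u\|^2=\|\Pi_u\,\a_k(\Pi)\,\Pi_u\|\le4n_k\,e^{-p/2}.
$$
We sum over $u$ and translate. With $P=P_I^k$, Lemma \ref{legal} yields
$\|(\a_k(f)-f)P\|\lesssim e^{-p/4}$ for each factor $f$ in the formula \eqref{phi} for $\f_{k+1}$. These
factors are projections commuting with $P$. For a product of them we use
$$
\a_k(f_1\cdots f_l)-f_1\cdots f_l=\sum_j\a_k(f_1\cdots f_{j-1})\,\big(\a_k(f_j)-f_j\big)\,f_{j+1}\cdots f_l .
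$$
The number of products in \eqref{phi} and their length are $\lesssim1$, and so
$$
\|(\a_k(\f_{k+1})-\f_{k+1})P\|\lesssim e^{-p/4}.
$$

By \eqref{LRk} with $j=2^k$, there is a self-adjoint $b\in\A_I$ of norm at most $1$ within $k4^{-p}$ of
$\a_k(\f_{k+1})$. The term $d=(1-P)(b-\f_{k+1})(1-P)$ has the required properties, since
$\|b-\f_{k+1}-d\|\le2\|(b-\f_{k+1})P\|$.
\end{proof}

\subsection{The linearized equation}
The gap at level $k$ is only $\la_k$. Nevertheless, relative boundedness of the null terms allows us to solve
the linearized equation on an interval whose length does not involve $1/\la_k$.

\begin{lemma}\label{linear}
Let $f=h_k+\sum_{d\in\D}d$, where $\D$ is a finite family of null terms of levels at most $k$, with supports
in $[-4\rho_k,4\rho_k]$ and with total weight at most $1/2$. Let $v\in\A_r$ be self-adjoint, where
$2r+1\le n_{k-1}$.

Then there exists a self-adjoint $a\in\A_{m_k}$ with $\|a\|\le8\|v\|/\la_k$ such that
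$$
v+\delta_af\;\simeq\;e+d'+d''+z .
$$
Here $e$ is a constant, $d'$ and $d''$ are null terms of level $k$ with supports in $[-2m_k,2m_k]$,
$z\in\A_{2m_k}$ is self-adjoint, and
$$
w(d')+w(d'')\lesssim\|v\|/\la_k^2,\qquad\|z\|\lesssim2^{-2^k}\|v\|/\la_k .
$$
\end{lemma}

\begin{proof}
We write $\rho=\rho_k$, $m=m_k$, $N=2^k$, $J=[-m,m]$, $H=H_J^k$, $P=P_J^k$, and $v^o=v-\diag v$. By
Lemma \ref{offdiag}, $v^oP$ takes values in the range of $1-P$. We denote by $H^{-1}$ the inverse of $H$ on this
range, so that $\|H^{-1}\|\le1/\la_k$. Let $D$ be the sum of all translates of the terms of $\D$ whose supports
lie in $J$. Then $DP=PD=0$, and by \eqref{relative} the operator $B=H^{-1/2}DH^{-1/2}$ has norm at most $1/2$.
We define
$$
S=\sum_{l=0}^{N-1}(-H^{-1}D)^lH^{-1}v^oP=H^{-1/2}\sum_{l=0}^{N-1}(-B)^lH^{-1/2}v^oP
$$
and $a=i(S^*-S)$. Then $\|S\|\le4\|v\|/\la_k$, $\,PS=0$, and
\begin{equation}\label{neumann}
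v^oP-(H+D)S=H^{1/2}(-B)^NH^{-1/2}v^oP .
\end{equation}
Since $\|H\|\le|J|$, the right side has norm $\lesssim2^{-N}\|v\|/\la_k$.

By a {\em term} we will mean a translate of some $\la_j\f_j$, $j\le k$, or of some $d\in\D$. The support of a
term has diameter at most $8\rho$. Let $G$ be the sum of the terms whose supports meet $J$. These supports lie
in $J^+=[-2m,2m]$, so $GP^+=0$ for $P^+=P_{J^+}^k$. We have $\|G\|\lesssim1$ and $\delta_af\simeq i[a,G]$.
We claim that
\begin{equation}\label{boundary}
GSP^+=(H+D)SP^+ .
\end{equation}
Indeed, let $x$ be a $k$-admissible word on $J^+$. A term annihilates every word that agrees with $x$ on its
support. The operator $v^o$ changes $x$ only in $[-r,r]$, and $H^{-1}$ is diagonal. So each application of $D$
extends the interval of changes by at most $8\rho$ on each side. Thus $Sx$ is a combination of words that agree
with $x$ at all sites $i$ with $|i|>r+8\rho N$. Since $r<\rho$, we have $r+8\rho N\le m-8\rho$. Therefore $Sx$ is
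annihilated by every term whose support meets $J$ but does not lie in $J$. This proves \eqref{boundary}.

Let $b=v^o+i[a,G]\in\A_{J^+}$. It is self-adjoint and $\|b\|\lesssim\|v\|/\la_k$. Since $aP^+=-iSP^+$ and
$GP^+=0$, we have $bP^+=v^oP^+-GSP^+$. By \eqref{neumann} and \eqref{boundary},
$$
\|bP^+\|\lesssim2^{-N}\|v\|/\la_k .
$$
We set $d'=(1-P^+)\,b\,(1-P^+)$ and $z=b-d'$, so that $\|z\|\le2\|bP^+\|$. Finally,
$v+\delta_af\simeq\diag v+b$, and Lemma \ref{cohom} gives $\diag v\simeq e+d''$.
\end{proof}


\section{Proof of Theorem \ref{quantum}}

We set $\e_k=\la_k^{10}$, so that $\e_{k+1}=\la_k^{15}$. We fix $k_0\ge5$ such that $s_{k_0}\ge s$,
$\,2^{1-k_0}\le\eta$, and all inequalities stated below for large $k$ hold for $k\ge k_0$. These inequalities
involve only absolute constants. We take $\e=\e_{k_0}$.

We will construct a tame sequence $a_j$, $j>k_0$, such that for every $k\ge k_0$
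\begin{equation}\label{normal}
\a_k(h_k+v)\;\simeq\;e_k+h_k+\sum_{d\in\D_k}d+v_k ,
\end{equation}
where $e_k$ is a constant and the following hold.
\begin{itemize}
\item[(a)] $\D_k$ is a finite family of null terms of levels at most $k$, with supports in $[-s_k,s_k]$ and with
total weight at most $\sum_{k_0\le j<k}2^{-j}$.
\item[(b)] $v_k$ is self-adjoint, $\|v_k\|\le\e_k$, and $[v_k]_{s_k}\le1$.
\end{itemize}
For $k=k_0$ we take $e_k=0$, $\D_k=\emptyset$, and $v_k=v$. Now we assume \eqref{normal} for $k$ and pass to $k+1$.
We write $m=m_{k+1}$ and $\rho=\rho_{k+1}$.

\vskip.2cm
\noindent{\bf Adding the next level.}
By Lemma \ref{dress},
$$
\a_k(\la_{k+1}\f_{k+1})=\la_{k+1}\f_{k+1}+d_0+z_0,
$$
where $\|z_0\|\lesssim\exp(-2^k/4)$ and $d_0$ is a null term of level $k$ with support $[-4\rho,4\rho]$ and
weight $w(d_0)\lesssim\la_{k+1}/\la_k=\la_k^{1/2}$. We set
$$
f=h_{k+1}+\sum_{d\in\D_k}d+d_0\in\A_{4\rho}.
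$$
For large $k$ the null terms here have total weight at most $1/2$, and so $\|f\|\le2$. We have
\begin{equation}\label{before}
\a_k(h_{k+1}+v)\simeq e_k+f+v_k+z_0 .
\end{equation}

\vskip.2cm
\noindent{\bf Removing the perturbation to first order.}
Let $r=2^ks_k=n_k/4$. By (b) there is a self-adjoint $v'\in\A_r$ with $\|v_k-v'\|\le2^{-2^k}$. Then
$\|v'\|\le2\e_k$ for large $k$. We apply Lemma \ref{linear} at level $k+1$ to $f$ and $v'$, and obtain
$a=a_{k+1}$ with
\begin{equation}\label{first}
v'+\delta_af\simeq e+d'+d''+z .
\end{equation}
Here $\|z\|\lesssim2^{-2^k}$, and
$$
\|a\|\lesssim\e_k/\la_{k+1}=\la_k^{17/2},\qquad w(d')+w(d'')\lesssim\e_k/\la_{k+1}^2=\la_k^7 .
$$
For large $k$, it follows that \eqref{tame} holds for $j=k+1$ and that (a) holds for
$\D_{k+1}=\D_k\cup\{d_0,d',d''\}$. We set $e_{k+1}=e_k+e$ and
\begin{equation}\label{new}
v_{k+1}=\g_a(f+v_k+z_0)-f-v'-\delta_af+z .
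\end{equation}
Applying $\g_a$ to \eqref{before} and using \eqref{first}, we obtain \eqref{normal} for $k+1$.

\vskip.2cm
\noindent{\bf Estimating the new perturbation.}
We rewrite \eqref{new} as
$$
v_{k+1}=(\g_af-f-\delta_af)+(\g_av'-v')+\g_a(v_k-v'+z_0)+z .
$$
By \eqref{delta} and \eqref{taylor},
$$
\|v_{k+1}\|\lesssim\|a\|^2+\|a\|\,\e_k+\exp(-2^k/4)\lesssim\la_k^{17}.
$$
Hence $\|v_{k+1}\|\le\la_k^{15}=\e_{k+1}$ for large $k$.

To estimate the tails, let $b=f+v_k+z_0$, so that $\|b\|\le3$. The element $z_0$ differs from
$\la_{k+1}\a_k(\f_{k+1})$ by an element of $\A_{4\rho}$. Since $\rho+4m_k\le m$, the bound \eqref{LRk} gives
$[z_0]_m\le k$, and so $[b]_m\le k+1$. By \eqref{new} we have $v_{k+1}-\g_ab\in\A_{3m}$. Then
\eqref{seminorm} yields $[v_{k+1}]_{3m}\le2k+5$. As $s_{k+1}\ge3m\cdot2^{k-5}$, the first inequality in
\eqref{seminorm} shows that $[v_{k+1}]_{s_{k+1}}\le1$ for large $k$. This proves (b) and completes the induction.

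\vskip.2cm
\noindent{\bf Convergence of the conjugations.}
Let $b\in\A_p$. By \eqref{delta}, \eqref{taylor} for $-a_j$, and \eqref{tame},
\begin{equation}\label{inverse}
\|\a_j^{-1}b-\a_{j-1}^{-1}b\|=\|\g_{a_j}^{-1}b-b\|\le2(p+1)\,2^{-j}\|b\| .
\end{equation}
So $\a_k^{-1}$ converges strongly to an endomorphism $\beta$. Next we approximate $\a_kb$ using \eqref{LRk} with
$j=k$. Since $km_k\le m_{k+1}$, the same estimates give
$$
\|\a_{k+1}b-\a_kb\|\le2k\,4^{-k}\|b\|+C(p+1)\,2^{-k}\|b\|
$$
with an absolute constant $C$. So $\a_k$ converges strongly to an endomorphism $\a$. All these maps are
isometries, and hence $\a\beta=\beta\a=\mathrm{Id}$. Thus $\a$ is an automorphism commuting with $\tau$.
Since $\|\a b-b\|=\|b-\beta b\|$, summing \eqref{inverse} over $j>k_0$ gives \eqref{close}.

\vskip.2cm
\noindent{\bf Identifying the ground state.}
A ground state of $h+v$ exists by compactness. Let $\om$ be one, and let $\om_k=\om\circ\a_k^{-1}$. Since
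$h\ge h_k$, it follows from \eqref{normal}, (a), (b), and \eqref{relative} that
$$
\om(h+v)\ge\om_k\big(\a_k(h_k+v)\big)\ge e_k+\tfrac12\,\om_k(h_k)-\e_k .
$$
The state $\mu$ vanishes on $h_k$ and on all null terms. Comparing $\om$ with the invariant state $\mu\circ\a_k$
we get
$$
\om(h+v)\le\mu\big(\a_k(h+v)\big)\le e_k+\e_k+\sum_{j>k}\la_j .
$$
Therefore $\om_k(h_k)\to0$. For each fixed $j$ we conclude that
$\om(\a^{-1}\f_j)=\lim_k\om_k(\f_j)=0$. By Corollary \ref{unique}, $\om\circ\a^{-1}=\mu$. This completes the proof
of Theorem \ref{quantum}.

\vskip.2cm
\noindent{\bf Proof of Corollary \ref{order}.}
For $x\in X_k$ let $-t(x)$ be the starting site of the $k$-block containing $0$. By Lemma \ref{recog} there is a
local function $\zeta_k$ equal to $e^{2\pi it(x)/n_k}$ on $X_k$. Then (i) holds with $b_k=\a^{-1}(\zeta_k)$.

Suppose that a factor state $\om$ of period $p$ has minimal energy density. The average of its translates is a
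ground state, so it equals $\mu\circ\a$. Hence the factor state $\om'=\om\circ\a^{-1}$ vanishes on all
$\tau^i\f_j$. By Lemma \ref{legal}, its restriction to the diagonal is a $T^p$-invariant measure on $X$.

Let $\chi=\tau^i(g_k^0+g_k^1)$, which on $X$ is the indicator of the event that a $k$-block starts at $i$. On $X$ we
have $\tau^{jn_k}\chi=\chi$ for all $j$. Factor states are clustering \cite[Theorem 2.6.10]{BR}, and so
$$
\om'(\chi)=\lim_{j\to\infty}\om'(\chi\,\tau^{jn_k}\chi)=\om'(\chi)^2 .
$$
Thus the $k$-blocks almost surely start in one fixed residue class modulo $n_k$. By $T^p$-invariance, $n_k$ divides
$p$. This cannot hold for all $k$, which proves (ii).


\end{document}
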